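\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\title{The Emergence of Dirac Seas from a \\ Lorentz Invariant Action Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Sact}{\mathcal{S}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\hh}{\mathsf{h}}
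\newcommand{\mm}{m_{\max}}
\newcommand{\ip}[2]{{\prec}#1\,|\,#2{\succ}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\maketitle
\begin{abstract}
The Lorentz invariant action of Finster and Hoch is extended from Dirac sea configurations to Poincar\'e covariant vacua of arbitrary spin. We prove that minimizers exist for a small cutoff on the light cone, and that they converge to Dirac seas as the cutoff is removed. Thus spin one half and the Dirac equation follow from the action principle. The vacua of finite renormalized action are classified. For three generations, this yields a parameter-free relation between the masses in different sectors.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec1}
The standard model takes for granted that matter consists of particles of spin one half which obey the Dirac equation. The causal action principle~\cite{PFP, F4} is meant to explain such structures. It is conjectured that its minimizers go over to Dirac sea configurations when the regularization is removed (see~\cite{F2} for discrete space-time and~\cite[Section~1]{FFL} for translation invariant systems). In this paper we prove a Lorentz invariant version of this conjecture. We take the action which Finster and Hoch~\cite{FH} introduced for sums of Dirac seas, and we minimize it over all Poincar\'e covariant vacua of negative frequency and bounded mass. The representation of the Lorentz group is varied as well, and no wave equation is imposed.

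We find that the minimizers converge to systems of Dirac seas. If only two moments of the trace are prescribed, the limit is unique and lies on a single mass shell. We then subtract the counter terms of~\cite{FH} and show that the resulting action is $+\infty$, except for systems of Dirac seas which satisfy six sum rules. These sum rules bear on the question which motivated~\cite{FH}, whether an action principle can predict ratios of masses. Three is the smallest number of generations for which the sectors can have different masses. In this case at most two mass spectra can coexist, and their six masses satisfy an explicit equation without free parameters.

Earlier work falls into two groups. Existence of minimizers was proved in discrete space-time~\cite{F1} and for translation invariant systems with a momentum cutoff~\cite{F3, La}, and the Euler-Lagrange equations of the latter problem were derived in~\cite{FFL}. These results leave open how the minimizers behave as the regularization is removed. In~\cite{FH} and in the analysis of the continuum limit, on the other hand, the Dirac seas are the input (see~\cite[Section~3.3]{F4} and, more recently, \cite{FG}). The closest precursor of our argument is the observation in~\cite[Chapter~4]{F4} that purely chiral neutrinos are incompatible with the other sectors. We point out that we assume covariance and the sign of the frequency, and that we work with the integration measure of~\cite{FH}. The conjecture of~\cite{FFL} for a momentum cutoff, which breaks Lorentz invariance, is not addressed here.

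In Section~\ref{sec2} we formulate the variational principle and state the main theorems. Section~\ref{sec3} expresses the Lagrangian through a Laplace transform. In Section~\ref{sec4} a blow-up argument in the spacelike region shows that the spin is a half-integer. In Section~\ref{sec5} we continue analytically to the timelike region and obtain spin one half and the Dirac equation. The two main theorems are proved in Sections~\ref{sec6} and~\ref{sec7}, and Section~\ref{sec8} gives the consequences for the masses.

\section{A Variational Principle for Vacua of Arbitrary Spin} \label{sec2}
We work in Minkowski space of signature $(+---)$ and denote the invariant measure on the lower shell of mass $m \geq 0$ by
\[ d\omega_m(k) = \delta(k^2-m^2)\, \Theta(-k^0)\: \frac{d^4k}{(2\pi)^4}\:. \]
We fix an integer $n \geq 1$, the spin dimension, and an arbitrary bound $\mm>0$ for the masses. The following notion is the covariant version of the negative definite measures of~\cite[Section~4]{F3}.

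\begin{Def} {\bf (vacuum)} \label{defvac}
A vacuum consists of a complex vector space $V$ with an inner product $\ip{.}{.}$ of signature $(n,n)$, a continuous representation $U$ of $SL(2,\C)$ by isometries of $V$, and an $L(V)$-valued Radon measure $\nu$ on $\{k \,|\, 0 \leq k^2 \leq \mm^2,\ k^0<0\}$ such that
\[ \nu(\Lambda_g \Omega) = U(g)\, \nu(\Omega)\, U(g)^{-1} \qquad \text{and} \qquad \ip{u}{\nu(\Omega)\, u} \leq 0 \]
for all $g \in SL(2,\C)$, $u \in V$ and relatively compact Borel sets $\Omega$. Here $\Lambda_g$ is the Lorentz transformation corresponding to $g$. We denote the vacuum by its fermionic projector
\[ P(\xi) = \int e^{ik\xi}\, d\nu(k)\:. \]
\end{Def}
\noindent
Two vacua are {\em gauge equivalent} if an isometry intertwines their representations and their measures. By Lorentz invariance,
\[ \Tr_V \nu = 2n \int \omega_m \, d\tau(m) \]
with a finite real measure $\tau$ on $[0,\mm]$, which we call the {\em trace measure}.

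The definition includes scalar, vector and Rarita-Schwinger fields, chiral and massless fields, continuous mass spectra and any mixture of these. A very special case is a {\em system of Dirac seas}. Here $n=2N$ and $V=\C^4 \otimes \C^N$, the first factor being the Dirac spinors, and
\beq \label{PR}
P_R(\xi) = \int \bigg( \int (\slashed{k}+m)\, e^{ik\xi}\, d\omega_m(k) \bigg) \otimes dR(m)\:,
\eeq
where $R$ is a finite measure on $(0,\mm]$ with values in the positive semi-definite $N \times N$-matrices. The trace measure is $d\tau = m\, d\rho$ with the {\em weight measure} $\rho = \Tr R/N$. If $R = \rho \1$ we write $P_\rho$. This vacuum consists of $N$ identical sectors. For $N=1$ and finitely supported $\rho$ it is the ansatz of~\cite{FH}. We introduce the moments
\[ M_p = \int m^p \, dR \:, \qquad \mu_p = \int m^p\, d\rho \:, \]
and we call a matrix {\em scalar} if it is a multiple of the identity.

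We shall see that every vacuum is a continuous function away from the light cone. Let $\lambda_1, \ldots, \lambda_{2n}$ be the eigenvalues of the closed chain $A(\xi)=P(\xi)\, P(-\xi)$, and let $|A| = \sum_i |\lambda_i|$. The Lagrangian of the causal action principle is
\beq \label{Ldef}
\Lag = |A^2| - \frac{|A|^2}{2n} = \sum_{i=1}^{2n} \Big( |\lambda_i| - \frac{|A|}{2n} \Big)^2 .
\eeq
As $A(\xi)$ and $A(-\xi)$ are isospectral, $\Lag$ depends only on $z=\xi^2$. For $\eps>0$ we define the action
\beq \label{Sdef}
\Sact_\eps = \int_{|z|>\eps} \Lag(z)\: |z|\, dz \:.
\eeq
For $P_\rho$ the Lagrangian vanishes if $z<0$, and~\eqref{Sdef} is $N$ times the integral in~\cite[Definition~2.1]{FH}. In general the spacelike region must be included. It carries the same weight as the timelike region because the parts of the hyperboloids $\xi^2=\pm 1$ below a given rapidity have asymptotically equal volumes.

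In~\cite{FH} the masses and weights are non-negative and satisfy $\mu_3=1$. In terms of the trace measure, these conditions read
\beq \label{constraint}
\tau \geq 0 \qquad \text{and} \qquad \int m^2\, d\tau = 1 \:.
\eeq
In order to allow for further constraints on the trace, we let $\T$ be any weakly compact set of measures on $[0,\mm]$ satisfying~\eqref{constraint}. We assume that the lower semi-continuous functional
\[ \mu(\tau) = \int \frac{d\tau(m)}{m} \in (0, \infty] \]
is finite somewhere on $\T$. It then attains its minimum $\mu_*$ at some $\tau_* = m \rho_*$. Finally, we let $C_{\max}$ be any constant larger than the value of $|A|$ for $P_{\rho_*}$ at $\xi^2=-1$.

\begin{Def} {\bf (variational principle)} \label{defvp}
For $n=2N$ and $\eps>0$, we minimize $\Sact_\eps$ over all vacua $(V,U,\nu)$ which satisfy the trace constraint $\tau \in \T$ and the boundedness constraint
\beq \label{bounded}
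|A(\xi)| \leq C_{\max} \qquad \text{for $\xi^2=-1$}\:.
\eeq
\end{Def}
\noindent
Neither constraint refers to the representation $U$. We take $n$ even because for odd $n$ the infimum of $\eps \Sact_\eps$ tends to infinity (see Proposition~\ref{prpcompact}). Our first theorem involves the constant
\beq \label{kappa}
\kappa = \min_{y_3, y_5 \geq 0} \int_0^1 \Big[ (y_3 - x y_5)^2 + \big( 1 - (y_3 + x y_5)^2 \big)_+ \Big]\, dx \;\in\; \big(0, \tfrac{1}{3} \big]\:.
\eeq

\begin{Thm} {\bf (convergence to Dirac seas)} \label{thm1}
The above variational principle has a minimizer $P_\eps$ for every sufficiently small $\eps$, and
\beq \label{minval}
\lim_{\eps \searrow 0} \eps\, \Sact_\eps(P_\eps) = \kappa N \Big( \frac{\mu_*}{32 \pi^5} \Big)^2 .
\eeq
Every sequence of minimizers with $\eps \searrow 0$ has a subsequence which, up to gauge equivalence, converges to a system of Dirac seas $P_R$. The convergence holds in the distributional sense and locally uniformly away from the light cone. The trace measure of the limit minimizes $\mu$ on $\T$, and
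\beq \label{rules3}
M_0\,, \quad M_3 \quad \text{and} \quad 2 \mu_0 M_2 + M_1^2 \quad \text{are scalar}\:.
\eeq
\end{Thm}

\begin{Corollary} \label{cor1}
In each of the following cases the minimizers converge, up to gauge equivalence, to $P_\rho$.
\begin{description}
\item[(a)] $\T$ consists of all $\tau$ with~\eqref{constraint} and $\int d\tau = m_0^{-2}$, where $0<m_0 \leq \mm$. Here $\rho = m_0^{-3}\, \delta_{m_0}$.
\item[(b)] $\T = \{ m\rho \}$, where $\rho$ is supported on at most three masses.
\end{description}
\end{Corollary}
\noindent
Note that in case~(a) only two numbers are prescribed. The spinors, the Dirac equation, the sharp mass and the vanishing of $\Lag$ for spacelike separation all result from the minimization.

We next subtract the counter terms of~\cite{FH}, which are formed from
\beq \label{m35}
\m_3 = -\frac{\mu_0 \mu_3}{32 \pi^5}\:, \qquad \m_5 = \frac{\mu_0 \mu_5 + \mu_1 \mu_4 - 2 \mu_2 \mu_3}{256 \pi^5}\:.
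\eeq
They depend only on the trace measure. Hence they play no role when vacua with the same trace are compared.

\begin{Thm} {\bf (vacua of finite action)} \label{thm2}
Let $P$ be a vacuum of any spin dimension $n$ with $d\tau = m\, d\rho$, where $\rho \neq 0$ is a finite positive measure on $(0,\mm]$. Then the renormalized action
\beq \label{Sren}
\Sact(P) = \lim_{\eps \searrow 0} \Big[ \Sact_\eps(P) - \frac{n}{2} \Big( \frac{\m_3^2}{\eps} - 2\, \m_3 \m_5 \log \eps \Big) \Big]
\eeq
exists in $\R \cup \{+\infty\}$. It is finite if and only if $P$ is gauge equivalent to a system of Dirac seas $P_R$ for which, with $\bar{m} = \mu_1/\mu_0$, the six matrices
\beq \label{rules6}
M_0, \ldots, M_4 \quad \text{and} \quad \int (m^4 + 2 \bar{m}\, m^3) \log m \; dR \quad \text{are scalar}\:.
\eeq
\end{Thm}

\begin{Corollary} \label{cor2}
If $n$ is even and $\rho$ is supported on at most five masses, then $P_\rho$ is, up to gauge equivalence, the only vacuum with trace measure $m\rho$ for which $\Sact<\infty$.
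\end{Corollary}
\noindent
Thus for up to five generations, dropping the Dirac sea ansatz from the variational principle of~\cite{FH} does not change its minimizers. The proofs are given in Sections~\ref{sec6} and~\ref{sec7}.

\section{The Closed Chain of a Covariant Vacuum} \label{sec3}
The tools of this section are the spectral representation of K\"all\'en and Lehmann~\cite{Ka, Le} and the complex Lorentz transformations familiar from the PCT theorem~\cite{SW}. The signature of $V$ plays no role in Subsection~\ref{sec31}.

\subsection{General Representations} \label{sec31}
The space $V$ is a direct sum of irreducible representations $E_{jj'}$ with $j,j' \in \{0, \frac{1}{2}, 1, \ldots\}$. We call $j+j'$ the {\em degree}. The space $E_{jj'}$ is the tensor product of two spaces of spin $j$ and $j'$. Let $J_e$ and $J'_e$ be their spin operators in the direction $e \in S^2$. The rotations about $e$ are generated by $J_e+J'_e$, and the boost $\Lambda_\theta$ of rapidity $\theta$ acts as $e^{\theta \K_e}$ with $\K_e = J_e - J'_e$. We let $\Gamma$ be the operator which equals $(-1)^{2j}$ on $E_{jj'}$.

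Choose a scalar product for which all $J_e$ and $J'_e$ are Hermitian, and write $\ip{.}{.} = \langle ., \beta\, . \rangle$. Then $\beta$ commutes with the rotations and anti-commutes with the $\K_e$. Hence $|\beta|$ commutes with $U$, and absorbing it into the scalar product we arrange that $\beta^2=\1$. The operator $\beta$ maps invariant subspaces to invariant subspaces and exchanges the types $E_{jj'}$ and $E_{j'j}$. From now on, the dagger, positivity and the Hilbert-Schmidt norm $\|.\|$ refer to $\langle .,. \rangle$. For given $n$ there are only finitely many isomorphism classes of $(V,U)$, because they are determined by the multiplicities and by the signatures on the multiplicity spaces of the $E_{jj}$.

Let $\Har_l$ be the space of homogeneous polynomials $X(k)$ of degree $l$ with values in the Hermitian operators such that
\beq \label{Xcov}
\Box X = 0 \qquad \text{and} \qquad U(g)^\dagger\, X(\Lambda_g k)\, U(g) = X(k)\:.
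\eeq
The space $\Har = \bigoplus_l \Har_l$ is finite-dimensional, and we write $X = \sum_l X^{(l)}$. Recall that a harmonic polynomial which vanishes on the lower light cone is zero.

\begin{Lemma} \label{lemmaKL}
There are a finite positive measure $\sigma$ on $[0,\mm]$ and a bounded measurable family $X_m \in \Har$, positive semi-definite on the shell of mass $m$, such that
\[ -\beta\, d\nu(k) = \int X_m(k)\, d\omega_m(k)\, d\sigma(m)\:. \]
\end{Lemma}
\begin{proof}
We decompose $L(V)$, with the action $X \mapsto (U^{-1})^\dagger X U^{-1}$, into irreducible representations $E_{ab}$ and consider one component of $-\beta\nu$. A covariant measure on a single shell has an equivariant density. This density is determined by its value at one point, which must be fixed by the little group $SU(2)$ or $\tilde{E}(2)$. In both cases a non-zero fixed vector exists only if $a=b$, and it is unique up to a factor. Thus the density is a multiple of the trace-free part $Y(k)$ of $k^{\otimes 2a}$, which is a harmonic polynomial.

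We apply this to the massless shell, and also to the radial projection onto the unit shell of the part of the measure with masses in a given relatively compact Borel subset of $(0,\infty)$. It follows that our component equals $\int Y \omega_m \, d\sigma'(m)$ with a complex measure $\sigma'$. Since $\nu$ is finite near a null vector and $Y$ does not vanish there, $\sigma'$ is finite. We let $\sigma$ be the sum of the measures $|\sigma'|$ over all components. Positivity holds for almost every $m$ because $-\beta \nu \geq 0$.
\end{proof}

For $\re r \geq 0$ and $r \neq 0$ we set
\[ \phi_l(m,r) = c\: \frac{m^{l+1} K_{l+1}(mr)}{r}\:, \qquad \phi_l(0,r) = \frac{2^l\, l!\, c}{r^{l+2}}\:, \qquad c = \frac{1}{8\pi^3}\:. \]
The series of the Bessel functions~\cite[\S10.31]{DLMF} gives
\beq \label{series}
\phi_l(m,r) = \phi_l(0,r) \Big( 1 + m^2 r^2 f_l(m^2r^2) + (mr)^{2l+2}\, g_l(m^2r^2) \log (mr) \Big)
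\eeq
with real entire functions $f_l$ and $g_l$, where $g_0(0)=\frac{1}{2}$. For large $|r|$ we have $\phi_l = \Ord(|r|^{-3/2})$, uniformly in $m \leq \mm$. With $k_* = (-1,\vec{0})$ we define
\beq \label{Wdef}
W(r) = \sum_l \int X_m^{(l)}(k_*)\, \phi_l(m,r)\, d\sigma(m)\:, \qquad B(r) = \big( \beta\, W(r)\, \Gamma \big)^2 .
\eeq

\begin{Lemma} \label{lemmachain}
For $r>0$,
\beq \label{Laplace}
W(r) = -\beta \int e^{r k^0} d\nu \geq 0\:, \qquad \Tr_V \big( \beta W(r) \big) = -2n \int \phi_0(m,r)\, d\tau(m)\:.
\eeq
If $\xi^2=-r^2$, the closed chain is similar to $B(r)$. If $\xi=(t,\vec{0})$, it is equal to
\[ A(t) = \beta\, W(it)\, \beta\, W(-it)\:. \]
\end{Lemma}
\begin{proof}
Let $\zeta = \xi + i y k_*$ with $y>0$, and let $r=\sqrt{-\zeta^2}$ with $\re r>0$. It is well known that $\int e^{ik\zeta} d\omega_m = \phi_0(m,r)$. For a homogeneous harmonic polynomial $Y$ of degree $l$ one has $Y(\partial) f(\zeta^2) = 2^l\, Y(\zeta) f^{(l)}(\zeta^2)$. Together with the recursion $(x^{-l} K_l)' = -x^{-l} K_{l+1}$ this yields
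\beq \label{Pform}
P(\zeta) = -\beta \sum_l \int X_m^{(l)} \Big( -\frac{i \zeta}{r} \Big)\, \phi_l(m,r)\, d\sigma(m)\:.
\eeq
Setting $\xi=0$ gives~\eqref{Laplace}. Away from the light cone we may let $y \searrow 0$. For $\xi=(t,\vec{0})$ we get $r=it$ and $P(\xi) = -\beta W(it)$.

For $\xi=(0,re)$ we have $-i\xi/r = \Lambda_{i\pi/2}\, k_*$. The covariance~\eqref{Xcov} extends analytically to complex rapidities. Hence $P(\xi) = -Q\, \beta W(r)\, Q^{-1}$ with $Q = e^{i \pi \K_e/2}$. The values of $\beta X^{(l)}$ transform under conjugation according to $E_{l/2,l/2}$, so that conjugation by $\Gamma = e^{2\pi i J_e}$ multiplies them by $(-1)^l$. Thus $P(-\xi) = \Gamma P(\xi) \Gamma$. As $Q$ commutes with $\Gamma$, the result follows.
\end{proof}
\noindent
In particular $\Lag = \Ord(|z|^{-3})$ at infinity, so that $\Sact_\eps$ is finite. A gauge transformation, i.e.\ an isometry $G$ commuting with $U$, acts by $W \mapsto G^\dagger W G$.

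\subsection{Representations of Half-Integer Type} \label{sec32}
We say that $V$ is {\em of type $l$} if $l$ is odd and $V = (E_{l/2,0} \oplus E_{0,l/2}) \otimes \C^N$. These are the representations of Joos and Weinberg~\cite{Jo, We} for spin $l/2$. Type one means Dirac spinors. Identifying the two isotypic components by $\beta$, we have $V = \C^{l+1} \otimes \C^{2N}$, and every rotation invariant operator is a $2N \times 2N$-matrix. In particular,
\[ \beta = \begin{pmatrix} 0 & \1 \\ \1 & 0 \end{pmatrix}, \qquad \Gamma = \begin{pmatrix} -\1 & 0 \\ 0 & \1 \end{pmatrix}, \qquad B = -(\beta W \beta)(\Gamma W \Gamma)\:. \]
We write $\Tr$ for the trace of a matrix and $X^\circ$ for its trace-free part, keeping in mind that each eigenvalue counts $l+1$ times in~\eqref{Ldef}. Block diagonal matrices are called {\em even}, and off-diagonal ones {\em odd}.

\begin{Lemma} \label{lemmatype}
The vacua of type $l$ correspond bijectively, via
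\[ W(r) = \int \phi_l(m,r)\, d\vv(m) + \int \phi_0(m,r)\, d\hh(m)\:, \]
to the pairs of finite Hermitian matrix measures on $[0,\mm]$, with $\vv$ even and $\hh$ odd, which satisfy
\beq \label{pos}
\vv \geq 0 \qquad \text{and} \qquad m^l\, \vv \pm \hh \geq 0\:.
\eeq
The trace measure is given by $\Tr(\beta \hh) = -2N\tau$. Setting $H = \int m^2\, d\hh$, we have
\beq \label{cont}
A(t) = B(it) - \frac{i\pi c}{2}\: \beta\, W(it)\, \beta H + \Ord(t^{-l-1}) \qquad \text{for $0<t \leq 1$}\:,
\eeq
uniformly on bounded sets of measures.
\end{Lemma}
\begin{proof}
The diagonal blocks of $X$ transform according to $E_{l/2,l/2}$, and the off-diagonal blocks according to $\bigoplus_{s=0}^l E_{s0}$ and its conjugate. Hence $\Har = \Har_l \oplus \Har_0$, and evaluation at $k_*$ identifies the two summands with the even and the odd Hermitian matrices. On a massive shell it suffices to check positivity at the point $m k_*$. This gives $m^l \vv + \hh \geq 0$, and conjugation by $\Gamma$ flips the sign. On the massless shell, scaling $k$ shows that both homogeneous parts must be positive. This means that $\vv(\{0\}) \geq 0$ and $\hh(\{0\})=0$, in agreement with~\eqref{pos}. The formula for $\tau$ holds because $2n = 2N(l+1)$.

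By~\eqref{series}, $\phi_l(m,-it) = -\phi_l(m,it) + \Ord(t^l)$ and $\phi_0(m,-it) = \phi_0(m,it) - i\pi c\, m^2/2 + \Ord(t^2)$. Therefore $W(-it) = -\Gamma W(it) \Gamma - i \pi c H/2 + \Ord(t)$, which gives~\eqref{cont}.
\end{proof}
\noindent
The system of Dirac seas~\eqref{PR} corresponds to
\beq \label{Dirac}
l=1\:, \qquad \vv = \diag(R,R)\:, \qquad \hh = -m \beta\, \vv\:.
\eeq

\section{The Spacelike Region, Emergence of Half-Integer Spin} \label{sec4}
At short distances every vacuum looks massless. We therefore begin with a rigidity statement for massless vacua. Let $V_0$ be the invariant subspace spanned by the images of all $\nu(\Omega)$. Recall that a subspace is {\em neutral} if $\ip{.}{.}$ vanishes on it.

\begin{Lemma} \label{lemmarigid}
Suppose that $\nu$ is supported on the massless shell, that $V_0$ is not neutral, and that $\Lag(z)=0$ for all $z<0$. Then there is $D \geq 0$ such that every irreducible summand of $V$ is $E_{D0}$ or $E_{0D}$. Moreover, $B(r)$ is invertible for small $r>0$.
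\end{Lemma}
\begin{proof}
Let $V_0^\perp$ be the orthogonal complement with respect to $\ip{.}{.}$. It is the common kernel of the $\nu(\Omega)$. The space $V_1 = V_0/(V_0 \cap V_0^\perp)$ is non-zero and non-degenerate. The measure $\nu$ induces a massless vacuum on $V_1$ (possibly of a different signature), whose closed chain has the same non-zero eigenvalues. We now work on $V_1$ and write $-\beta \nu = X \omega_0$ with $X \in \Har$. By construction and the Schwarz inequality,
\beq \label{faithful}
\langle u, X(k)\, u \rangle = 0 \quad \text{on the massless shell} \qquad \Longrightarrow \qquad u=0\:.
\eeq

Let $D$ be the largest degree in $V_1$, and let $\Pi_e$ be the projector onto the eigenspace of $\K_e$ for its lowest eigenvalue $-D$. For $k_e = -(1,e)$, covariance under the boosts in the direction $e$ gives
\[ e^{l\theta}\, X^{(l)}(k_e) = e^{-\theta \K_e}\, X^{(l)}(k_e)\, e^{-\theta \K_e}\:. \]
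Hence $X^{(l)}=0$ for $l>2D$, and $X^{(2D)}(k_e) = \Pi_e X^{(2D)}(k_e) \Pi_e$. The image of $\Pi_e$ consists of one line from each summand $E_{jj'}$ of degree $D$. On this line the generator of the rotations about $e$ has the eigenvalue $j'-j$, which determines $(j,j')$. Since $X^{(2D)}(k_e)$ commutes with these rotations, it equals $\Pi_e\, a$, where $a$ is Hermitian, commutes with $U$ and vanishes on the summands of lower degree. By rotational covariance, $a$ is independent of $e$.

Let $u$ be in the image of $\Pi_e$ and $k$ on the massless shell. As $\theta \to \infty$, we have $e^{-\theta} \Lambda_\theta k \to y k_e$ with $y \geq 0$, and thus
\[ 0 \leq \langle u, X(k)\, u \rangle = e^{-2D\theta} \langle u, X(\Lambda_\theta k)\, u \rangle \;\longrightarrow\; y^{2D} \langle u, a u \rangle\:. \]
In view of~\eqref{faithful}, $a$ is positive definite on the summands of degree $D$.

Let $w \geq 0$ be the average of $\Pi_e$ over $S^2$. According to~\eqref{Laplace}, $r^{2D+2}\, W(r)$ converges as $r \searrow 0$ to a positive multiple of $wa$. Since $\beta \Pi_e \beta = \Pi_{-e}$, the operators $w$ and $\beta$ commute. Hence $r^{4D+4} B(r)$ converges to a non-zero multiple of
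\[ w^2\: (\beta a \beta)\, a \:. \]
On an isotypic component $E_{jj'} \otimes \C^q$ of degree $D$, the operator $w \neq 0$ acts on the first factor, whereas $(\beta a \beta) a$ acts on the second factor and has positive eigenvalues. On the other components the limit vanishes. By hypothesis, all $2n$ eigenvalues of the closed chain on $V$ have the same absolute value. It follows that they are all non-zero for small $r$, that $V_1=V$, that only the degree $D$ occurs, and that $w$ is scalar on each summand.

It remains to compute the expectation values of $w$ in the eigenvectors of $(J_3, J_3')$ with the eigenvalues $(-j,j')$ and $(-j,-j')$. Substituting $x=(1+e^3)/2$, they are
\[ \int_0^1 x^{2j}\, x^{2j'} dx = \frac{1}{2D+1} \qquad \text{and} \qquad \int_0^1 x^{2j}\, (1-x)^{2j'} dx = \frac{(2j)!\, (2j')!}{(2D+1)!}\:. \]
These numbers agree only if $j=0$ or $j'=0$.
\end{proof}

In what follows, $\eps$ runs through a sequence tending to zero, and we pass to subsequences without changing the notation.

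\begin{Prp} {\bf (compactness)} \label{prpcompact}
Let $P_\eps$ be vacua of a fixed spin dimension which satisfy~\eqref{constraint} and~\eqref{bounded}, and assume that $\eps \Sact_\eps(P_\eps)$ is bounded. Then, for a subsequence and up to gauge equivalence, all $P_\eps$ are of the same type $l$. Moreover, the measures $\vv_\eps$ and $\hh_\eps$ converge weakly to measures $\vv$ and $\hh$ with
\beq \label{alpha}
\int d\vv = \alpha \1\:, \qquad 0 < \alpha \leq \alpha_{\max}\:,
\eeq
where $\alpha_{\max}$ depends only on $n$, $\mm$ and $C_{\max}$. If $P_\eps$ is independent of $\eps$, the gauge can be chosen independent of $\eps$.
\end{Prp}
\begin{proof}
We may assume that $(V,U)$ is fixed. By~\eqref{constraint}, the total mass of $\tau_\eps$ is at least $\mm^{-2}$. Hence~\eqref{Laplace} gives, uniformly in $\eps$,
\beq \label{trlow}
\Tr_V W_\eps(r) \geq \big| \Tr_V \big( \beta W_\eps(r) \big) \big| \gtrsim r^{-2} \qquad \text{for $0<r \leq 1$}\:.
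\eeq

{\em Step 1: Blow-up.} We rescale at the intermediate length $\delta=\eps^{1/3}$. As the gauge group is non-compact, we first fix the gauge by minimizing a norm along the orbit (an idea familiar from~\cite{KN}; see~\cite{F1} for the corresponding issue in discrete space-time). The infimum of $\Tr_V W_\eps(\delta)$ over the gauge orbit is $\gtrsim \delta^{-2}$ by~\eqref{trlow}. We choose a gauge in which $t_\eps := \Tr_V W_\eps(\delta)$ is at most twice this infimum. The function $\tilde{W}_\eps(s) = W_\eps(\delta s)/t_\eps$ belongs to a vacuum with masses at most $\delta\, \mm$. Its data in Lemma~\ref{lemmaKL} satisfy
\[ 1 = \Tr_V \tilde{W}_\eps(1) \geq \iint \|\tilde{X}_m(k)\|\, e^{k^0} d\omega_m\, d\tilde{\sigma}\:. \]
The inner integral is a norm on $\Har$ if $m=0$, and it depends continuously on $m$. Hence $\int \|\tilde{X}_m\|_\Har\, d\tilde{\sigma}$ is bounded, and for a subsequence $\int \tilde{X}_m\, d\tilde{\sigma}$ converges to some $X \in \Har$. Since the masses tend to zero, $X$ is positive semi-definite on the massless shell. It thus defines a massless vacuum, and by~\eqref{Wdef} its function $\tilde{W}$ is the pointwise limit of $\tilde{W}_\eps$. Our choice of gauge implies that
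\beq \label{orbit}
\Tr_V \big( G^\dagger\, \tilde{W}(1)\, G \big) \geq \tfrac{1}{2} \qquad \text{for all gauge transformations $G$}\:.
\eeq
As $\Lag$ is homogeneous of degree four in $W$,
\[ \int_{\sqrt{\eps}/\delta}^\infty \tilde{\Lag}_\eps(-s^2)\: 2 s^3\, ds \leq \frac{\Sact_\eps(P_\eps)}{t_\eps^4\, \delta^4} \lesssim \frac{\delta^4}{\eps} \longrightarrow 0\:. \]
By Fatou's lemma, the Lagrangian of the limit vanishes for all $z<0$.

Suppose that the space $V_0$ of the limit is neutral. Then the invariant subspaces $V_0$ and $\beta V_0$ are $\langle .,. \rangle$-orthogonal. For $\lambda>0$, let $G$ be equal to $\lambda^{-1}$ on $V_0$, to $\lambda$ on $\beta V_0$, and to the identity on the orthogonal complement of their sum. This is a gauge transformation. Since $\tilde{W}$ maps into $\beta V_0$, we get $G^\dagger \tilde{W} G = \lambda^2 \tilde{W}$, which for small $\lambda$ contradicts~\eqref{orbit}. Hence Lemma~\ref{lemmarigid} applies.

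{\em Step 2: Integer spin is impossible.} If $D$ is an integer, then $\Gamma=\1$ and $B_\eps=(\beta W_\eps)^2$. Since $W_\eps \geq 0$, the eigenvalues $x_i$ of $\beta W_\eps(r)$ are real and can be divided into $n$ non-negative and $n$ non-positive ones. Therefore $|\Tr_V (\beta W_\eps)| \leq n\, (\max |x_i| - \min |x_i|)$, and by~\eqref{trlow},
\[ \Lag_\eps(-r^2) \geq \frac{1}{2n} \big( \max x_i^2 - \min x_i^2 \big)^2 \geq \frac{|\Tr_V (\beta W_\eps)|^4}{2n^5} \gtrsim r^{-8}\:. \]
This gives $\Sact_\eps \gtrsim \eps^{-2}$, a contradiction. Thus $V$ is of type $l=2D$.

{\em Step 3: Bounds for the measures.} By Lemma~\ref{lemmatype}, $\tilde{W}(1) = \diag(a,b)$ with $a,b \geq 0$. The corresponding closed chain is a multiple of $\diag(ba,ab)$. Hence the eigenvalues of $ab$ are positive and all equal. We write $\int d\vv_\eps = \diag(a_\eps, b_\eps)$. Since $\phi_l(m,\delta)/\phi_l(0,\delta) \to 1$ uniformly, suitable multiples of these matrices converge to $\diag(a,b)$. Thus $a_\eps$ and $b_\eps$ are positive definite, and the ratios of the eigenvalues of $a_\eps b_\eps$ tend to one. Let $\alpha_\eps^2$ be one of these eigenvalues. After the gauge transformation $\diag(g,g^{-1})$ with $g = (\alpha_\eps\, a_\eps^{-1})^{1/2}$ we have
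\[ \int d\vv_\eps = \alpha_\eps\, \big( \1 + o(1) \big)\:. \]
If $P_\eps$ is independent of $\eps$, the ratios are equal to one, and a single gauge serves for all $\eps$.

From~\eqref{pos} we get $2N \tau_\eps \leq m^l \Tr \vv_\eps$, and so $\alpha_\eps \gtrsim 1$. For the upper bound we use that $K_1 \leq (1-\eta) K_{l+1}$ on $(0,\mm]$ for some $\eta>0$. Together with~\eqref{pos} this yields $W_\eps(1) \geq \eta \int \phi_l(m,1)\, d\vv_\eps \gtrsim \alpha_\eps \1$. Thus $-B_\eps(1)$ is the product of two matrices $\gtrsim \alpha_\eps \1$, and~\eqref{bounded} bounds $\alpha_\eps$ from above. By~\eqref{pos}, the measures are bounded in total variation, and a subsequence converges weakly.
\end{proof}

Only the spacelike part of the action was used in this proof. Taking $P_\eps$ independent of $\eps$, we thus obtain an analog of the spin-statistics theorem: a vacuum satisfying~\eqref{constraint} whose Lagrangian vanishes for spacelike separation has half-integer spin.

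\section{The Timelike Region, Emergence of the Dirac Equation} \label{sec5}
According to~\eqref{cont}, the closed chain in the timelike region is the analytic continuation of that in the spacelike region, plus a term of the order $t^{-l-2}$. The constraint~\eqref{constraint} prevents this term from vanishing. Hence the Lagrangian cannot be small in both regions, and the cost increases with the spin. The next proposition makes this quantitative.

\begin{Prp} {\bf (lower bound)} \label{prplower}
For the subsequence of Proposition~\ref{prpcompact} we have $l=1$ and
\beq \label{liminf}
\liminf_{\eps \searrow 0} \eps\, \Sact_\eps(P_\eps) \geq 2 \kappa\, \pi^2 c^4\, \alpha^2 \Tr H^2 \:, \qquad H = \int m^2\, d\hh\:.
\eeq
The limit vacuum satisfies $B(r)^\circ = \Ord(r^{-3})$. If $P_\eps$ is independent of $\eps$, then~\eqref{liminf} holds with $\kappa$ replaced by one.
\end{Prp}
\begin{proof}
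We may assume that the lower limit is a limit. By~\eqref{series},
\[ B_\eps(r)^\circ = \sum_{p=3}^{2l+4} \big( B_{p} + B'_{p} \log r \big)\, r^{-p} + \Ord(r^{-2} \log r)\:, \]
uniformly in $\eps$ for small $r$ with $\re r \geq 0$. The coefficients depend on $\eps$. They are quadratic in the integrals of the continuous functions $m^{2q}$ and $m^{2q+2} \log m$ ($q \geq 0$) against $\vv_\eps$ and $\hh_\eps$, and so they converge to the coefficients of the limit vacuum. They are even for even $p$ and odd for odd $p$. If $l=1$, then $B'_p=0$ for $p>3$.

{\em Step 1: The spacelike region.} Let $r=\sqrt{\eps}\, s$ with $s$ in a compact subset of $[1,\infty)$. By~\eqref{alpha}, both factors of $-B_\eps = (\beta W_\eps \beta)(\Gamma W_\eps \Gamma)$ are Hermitian and of the form $\alpha\, \phi_l(0,r) (\1+o(1))$. Conjugating by the square root of the first factor, we see that $-B_\eps$ is similar to a positive definite matrix by a transformation $\1+o(1)$. Therefore
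\beq \label{almostH}
\Lag_\eps(-r^2) = \big( l+1+o(1) \big)\, \|B_\eps^\circ\|^2 \qquad \text{and} \qquad B_\eps^\circ - (B_\eps^\circ)^\dagger = o \big( \|B_\eps^\circ\| \big)\:.
\eeq
In the variable $s$ the action reads
\beq \label{scaled}
\eps\, \Sact_\eps = \int_1^\infty \eps^3 \big( \Lag_\eps(\eps s^2) + \Lag_\eps(-\eps s^2) \big)\, 2 s^3\, ds\:.
\eeq
Hence the functions $\eps^{3/2} B_\eps(\sqrt{\eps}\, s)^\circ$ are bounded in $L^2([1,2])$. Up to an error $o(1)$, they are linear combinations of the linearly independent functions $s^{-p}$ and $s^{-p} \log s$, with the coefficients
\beq \label{coeff}
\eps^{\frac{3-p}{2}} \big( B_p + B'_p \log \sqrt{\eps} \big) \qquad \text{and} \qquad \eps^{\frac{3-p}{2}} B'_p\:.
\eeq
These coefficients are thus bounded, and for a subsequence they converge to matrices $b_p$ and $b'_p$. We conclude that
\[ \eps^{3/2} B_\eps(\sqrt{\eps}\, s)^\circ \;\longrightarrow\; b(s) := \sum_p \big( b_p + b'_p \log s \big)\, s^{-p} \]
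for all complex $s \neq 0$ with $\re s \geq 0$. By~\eqref{almostH}, the $b_p$ and $b_p'$ are Hermitian.

{\em Step 2: The timelike region.} Let $t=\sqrt{\eps}\, s$. Since $l$ is odd, \eqref{cont} gives
\beq \label{Atime}
A_\eps(t)^\circ = \eps^{-3/2} \big( b(is) + o(1) \big) + t^{-l-2} \big( C + o(1) \big)\:, \qquad C = \pm 2^{l-1}\, l!\: \pi c^2 \alpha H\:.
\eeq
The matrix $C$ is Hermitian and odd. It is non-zero because $\Tr(\beta H) = -2N$ by~\eqref{constraint}. The mean $\bar{\lambda}$ of the eigenvalues of $A_\eps(t)$ is real and equal to $\alpha^2 |\phi_l(0,it)|^2 (1+o(1))$. If $\delta_i$ are the eigenvalues of $A_\eps(t)^\circ$, it follows that $|\bar{\lambda} + \delta_i| = \bar{\lambda} + \re \delta_i + \Ord(1)$, and thus
\beq \label{Ltime}
\Lag_\eps(t^2) = (l+1) \sum_i (\re \delta_i)^2 + o(t^{-2l-4})\:.
\eeq
If $l \geq 3$, the second summand in~\eqref{Atime} dominates, and $t^{2l+4} \Lag_\eps(t^2) \to (l+1) \|C\|^2$. Then the integrand in~\eqref{scaled} tends to infinity, a contradiction. Hence $l=1$.

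{\em Step 3: The constant.} Now the boundedness of~\eqref{coeff} implies that $B_3'$, $B_4$, $B_5$ and $B_6$ tend to zero. This proves the claim on the limit vacuum and shows that all $b'_p$ vanish. The limit of $\eps^{3/2} A_\eps(t)^\circ$ is
\[ \Delta = \big( C s^{-3} + b_4 s^{-4} - b_6 s^{-6} \big) + i \big( b_3 s^{-3} - b_5 s^{-5} \big)\:. \]
Both brackets are Hermitian. The sum of the squares of the real parts of the eigenvalues of $\Delta$ is at least $\re \Tr \Delta^2$, which is the difference of the squared norms of the two brackets. Moreover, even and odd matrices are orthogonal. Applying Fatou's lemma to~\eqref{scaled} and substituting $x=s^{-2}$, we obtain
\beq \label{cell}
\lim_{\eps \searrow 0} \eps\, \Sact_\eps \geq 2 \int_0^1 \Big[ \|b_3 + x b_5\|^2 + \big( \|C\|^2 - \|b_3 - x b_5\|^2 \big)_+ \Big]\, dx\:.
\eeq
Setting $y_p = \|b_p\|/\|C\|$ and using the triangle inequality, the right side is at least $2 \kappa \|C\|^2$. This is~\eqref{liminf}. If $P_\eps$ is independent of $\eps$, then $B_5=0$. Hence $b_5=0$, and the integrand in~\eqref{cell} is at least $\|C\|^2$.
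\end{proof}

The Dirac equation appears as the case of equality in the next estimate.

\begin{Lemma} \label{lemmaDirac}
Every vacuum of type one with~\eqref{constraint} and $\int d\vv = \alpha \1$ satisfies
\[ 2 \pi^2 c^4\, \alpha^2 \Tr H^2 \geq N \Big( \frac{\mu(\tau)}{32 \pi^5} \Big)^2 . \]
If equality holds, the vacuum is a system of Dirac seas with scalar $M_0$ and $M_3$. If in addition $B(r)^\circ = \Ord(r^{-3})$, then~\eqref{rules3} holds.
\end{Lemma}
\begin{proof}
Let $\Pi = (\1+\beta)/2$. By~\eqref{pos},
\[ 0 \leq 2 \Tr \big( (m \vv + \hh)\, \Pi \big) = m \Tr \vv - 2N \tau\:. \]
Thus $\tau(\{0\})=0$, and dividing by $m$ and integrating gives $\alpha \geq \mu(\tau)$. If equality holds, then $\vv(\{0\})=0$ and $(m\vv+\hh)\, \Pi=0$. The even part of the last equation states that $\hh = -m \vv \beta$. As $\hh$ is Hermitian, $\vv$ commutes with $\beta$, and we arrive at~\eqref{Dirac}.

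Next, the Schwarz inequality yields $\Tr H^2 \geq (\Tr \beta H)^2/(2N) = 2N$, with equality only if $H=-\beta$. For a system of Dirac seas this means that $M_3$ is scalar. Since $2\pi c^2 = 1/(32\pi^5)$, the inequality follows. Finally, for a system of Dirac seas with scalar $M_0$, the coefficient of $r^{-4}$ in $B(r)$ is $c^2 (2\mu_0 M_2 + M_1^2)$, as one sees from the leading terms of~\eqref{vex} and~\eqref{hex} below.
\end{proof}

\section{Existence and Convergence of Minimizers} \label{sec6}
For $P_\rho$ itself, $\eps \Sact_\eps$ tends to $N \m_3^2$, which exceeds our lower bound by the factor $1/\kappa$. We now close this gap by adding a pseudoscalar term which disappears in the limit.

\begin{Prp} {\bf (upper bound)} \label{prpupper}
Let $\rho$ be a finite positive measure on $(0,\mm]$ with $\mu_3=1$. Then there are vacua $P_\eps \to P_\rho$ with trace measure $m\rho$ such that $\eps \Sact_\eps(P_\eps) \to \kappa N \mu_0^2/(32\pi^5)^2$.
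\end{Prp}
\begin{proof}
Taking direct sums, it suffices to treat $N=1$. In terms of the Pauli matrices, $\beta=\sigma^1$ and $\Gamma=-\sigma^3$. Let $(y_3,y_5)$ be a minimizer in~\eqref{kappa}, and let $\vartheta$ be the real measure supported on $\{\mm/2, \mm\}$ with
\[ \int d\vartheta = -\frac{\pi y_5\, \eps}{4}\:, \qquad \int m^2\, d\vartheta = \frac{\pi y_3}{\log \eps}\:. \]
Its total variation tends to zero. We define $P_\eps$ by
\[ \vv = \Big( \rho + \frac{|\vartheta|}{m} \Big) \1\:, \qquad \hh = -m \rho\, \sigma^1 + \vartheta\, \sigma^2\:. \]
Then~\eqref{pos} holds, the trace measure is $m\rho$, and $P_\eps \to P_\rho$. Writing $W = v + h_1 \sigma^1 + h_2 \sigma^2$, we compute
\[ B^\circ = 2 h_2\, \big( v\, \sigma^2 + i h_1\, \sigma^3 \big)\:, \qquad h_2(r) = c \int \Big( \frac{1}{r^2} + \frac{m^2}{2} \log r + \Ord(1) \Big)\, d\vartheta\:. \]
Thus $h_2$ is uniformly bounded for $\sqrt{\eps} \leq |r| \leq 1$, and $h_2(\sqrt{\eps}\, s) \to \frac{\pi c}{4} (y_3 - y_5 s^{-2})$. With $c_0 = \pi c^2 \mu_0$ and $x=s^{-2}$, we obtain from~\eqref{cont} that
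\begin{align*}
\eps^{3/2} B(\sqrt{\eps}\, s)^\circ &\longrightarrow c_0\, s^{-3}\, (y_3 - x y_5)\, \sigma^2 \\
\eps^{3/2} A(\sqrt{\eps}\, s)^\circ &\longrightarrow c_0\, s^{-3}\, \big( \pm \sigma^1 + i\, (y_3 + x y_5)\, \sigma^2 \big)\:.
\end{align*}
The last bracket has the eigenvalues $\pm (1-(y_3+xy_5)^2)^{1/2}$. Furthermore, $B(r)^\circ$ and $A(r)^\circ$ are $\Ord(r^{-3})$, uniformly in $\eps$ for all $r \geq \sqrt{\eps}$. Hence $\Lag(\pm r^2) = \Ord(r^{-6})$, and we can apply dominated convergence in~\eqref{scaled}. By~\eqref{almostH} and~\eqref{Ltime}, the limit is $4 c_0^2\, \kappa$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\ell_*$ be the right side of~\eqref{minval}. For $\rho=\rho_*$ and small $\eps$, the vacua of Proposition~\ref{prpupper} satisfy both constraints. Hence
\beq \label{limsup}
\limsup_{\eps \searrow 0}\; \eps \inf \Sact_\eps \leq \ell_*\:.
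\eeq
Let $\mathfrak{K}$ be the set of vacua of type one which satisfy the constraints and $\int d\vv \leq (\alpha_{\max}+1) \1$. For small $\eps$, every admissible vacuum with $\eps \Sact_\eps \leq \ell_*+1$ is gauge equivalent to an element of $\mathfrak{K}$, because a sequence of counterexamples would contradict Propositions~\ref{prpcompact} and~\ref{prplower}. Weak convergence of the measures $\vv$ and $\hh$ implies convergence of $P$ as a distribution and, by~\eqref{Pform}, locally uniformly away from the light cone. Hence $\mathfrak{K}$ is weakly compact, and $\Sact_\eps$ is lower semi-continuous on $\mathfrak{K}$ by Fatou's lemma. Thus a minimizer exists.

By~\eqref{limsup}, Proposition~\ref{prpcompact} applies to any sequence of minimizers. The trace measure $\tau$ of the limit lies in $\T$. Along the subsequence, Proposition~\ref{prplower} and Lemma~\ref{lemmaDirac} yield
\[ \ell_* \geq \liminf_{\eps \searrow 0} \eps \Sact_\eps(P_\eps) \geq 2\kappa\, \pi^2 c^4 \alpha^2 \Tr H^2 \geq \kappa N \Big( \frac{\mu(\tau)}{32\pi^5} \Big)^2 \geq \ell_*\:. \]
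Therefore equality holds throughout. This proves~\eqref{minval} and $\mu(\tau)=\mu_*$, and Lemma~\ref{lemmaDirac} shows that the limit is a system of Dirac seas satisfying~\eqref{rules3}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
We must show that $R=\rho\1$ for every limit. Note that $0 \leq R \leq N \rho \1$, so that $R$ is supported where $\rho$ is.

In case~(a), H\"older's inequality gives $\mu_1 \leq \mu_0^{2/3} \mu_3^{1/3}$, with equality only for a single mass. Hence $m_0^{-3} \delta_{m_0}$ is the only weight measure which minimizes $\mu$. As $M_0$ is scalar, so is $R$.

In case~(b), the trace-free part $R^\circ$ annihilates the functions $1$ and $m^3$. For one or two masses this implies $R^\circ=0$. For three masses it implies $R^\circ = \eta Z$, where $Z$ is a trace-free Hermitian matrix and the signed measure $\eta$ is the second divided difference in the variable $m^3$. Since $m$ and $m^2$ are strictly concave functions of $m^3$, the numbers $\eta_p = \int m^p d\eta$ are negative for $p=1,2$. An eigenvalue $\zeta$ of $Z$ gives the eigenvalue $\mu_1 + \eta_1 \zeta \geq 0$ of $M_1$ and the eigenvalue
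\[ 2\mu_0\, (\mu_2 + \eta_2 \zeta) + (\mu_1 + \eta_1 \zeta)^2 \]
of the last matrix in~\eqref{rules3}. This expression is strictly decreasing in $\zeta$ as long as $\mu_1 + \eta_1 \zeta \geq 0$. Hence all eigenvalues of $Z$ coincide, and $Z=0$.
\end{proof}

\section{The Renormalized Action} \label{sec7}
We now fix the vacuum and compute the logarithmic divergences of its action.

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $\liminf \eps \Sact_\eps(P) > n\, \m_3^2/2$, then $\Sact(P)=+\infty$. Otherwise, we multiply $P$ by a constant to arrange~\eqref{constraint} and apply Propositions~\ref{prpcompact} and~\ref{prplower} and Lemma~\ref{lemmaDirac} to the constant family $P_\eps=P$, with $C_{\max}$ sufficiently large. It follows that $P$ is gauge equivalent to a system $P_R$ with~\eqref{rules3}. Since~\eqref{rules6} implies~\eqref{rules3}, it remains to compute the action of such systems.

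By~\eqref{Dirac}, $W = v - \beta h$ with the $N \times N$-matrices $v = \int \phi_1\, dR$ and $h = \int m \phi_0\, dR$. For the rest of the proof, traces refer to $\C^N$. Let $\gamma$ be Euler's constant and
\begin{gather*}
\ell = \log \frac{r}{2} + \gamma\:, \qquad \tilde{M}_p = \int m^p \log m\; dR\:, \\
F = \big( \ell - \tfrac{3}{4} \big) M_4 + \tilde{M}_4\:, \qquad G = \big( \ell - \tfrac{1}{2} \big) \mu_3 + \tilde{M}_3\:.
\end{gather*}
Using only that $M_0$ and $M_3$ are scalar, the series of $K_2$ and $K_1$ give
\begin{align}
\frac{v(r)}{c} &= \frac{2\mu_0}{r^3} - \frac{M_2}{2r} - \frac{rF}{8} + \Ord(r^3 \ell) \label{vex} \\
\frac{h(r)}{c} &= \frac{M_1}{r^2} + \frac{G}{2} + \frac{r^2}{16} \Big( \big( \ell - \tfrac{5}{4} \big) M_5 + \tilde{M}_5 \Big) + \Ord(r^4 \ell)\:. \label{hex}
\end{align}
By~\eqref{rules3}, $M_1$ and $M_2$ commute. We define Hermitian matrices $Y_0$ and $Y_1$ by
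\[ \ell\, Y_1 + Y_0 = \big( \mu_0 F + \{M_1, G\} - \tfrac{1}{2} M_2^2 \big)^\circ\:. \]
Explicitly,
\begin{align*}
Y_1 &= \big( \mu_0 M_4 + 2\mu_3 M_1 \big)^\circ \\
Y_0 &= \big( \mu_0 \tilde{M}_4 + \{M_1, \tilde{M}_3\} - \tfrac{3}{4} \mu_0 M_4 - \mu_3 M_1 - \tfrac{1}{2} M_2^2 \big)^\circ .
\end{align*}

In the spacelike region, the eigenvalues of $-A$ are the non-negative eigenvalues of $T=(v+h)(v-h)$, each counted four times. Since $[h,v]=\Ord(\ell/r)$, we find
\[ T^\circ = -\frac{c^2}{2r^2}\, (\ell\, Y_1 + Y_0) + \Ord(\ell/r) \]
and thus
\beq \label{Lspace}
\Lag(-r^2) = 4 \Tr \big( (T^\circ)^2 \big) = \frac{c^4}{r^4}\, \|\ell\, Y_1 + Y_0\|^2 + \Ord(\ell^2/r^3)\:.
\eeq

In the timelike region, $A(r) = W(ir)\, W(ir)^\dagger = A_s - \beta A_v$ is positive semi-definite. Here $A_s = v v^\dagger + h h^\dagger$ and $A_v = v h^\dagger + h v^\dagger$, evaluated at $ir$. Hence
\[ \Lag(r^2) = 4\, \|A_s^\circ\|^2 + 4\, \|A_v\|^2\:. \]
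We write $v(ir) = i v_1 + v_2$ and $h(ir) = h_1 + i h_2$ with Hermitian matrices. Under $r \to ir$ the logarithm gains $i\pi/2$, so that
\begin{align*}
\frac{v_1}{c} &= \frac{2\mu_0}{r^3} + \frac{M_2}{2r} - \frac{rF}{8} + \Ord(r^3 \ell)\:, & \frac{v_2}{c} &= \frac{\pi r}{16}\, M_4 + \Ord(r^3)\:, \\
\frac{h_1}{c} &= -\frac{M_1}{r^2} + \frac{G}{2} + \Ord(r^2 \ell)\:, & \frac{h_2}{c} &= \frac{\pi \mu_3}{4} - \frac{\pi r^2}{32}\, M_5 + \Ord(r^4)\:.
\end{align*}
Then $A_s = v_1^2 + h_1^2 + \Ord(1)$. Multiplying out, $A_s^\circ$ has the same expansion as $T^\circ$, and it contributes~\eqref{Lspace} once more. Next,
\[ A_v = \{v_1, h_2\} + \{v_2, h_1\} + i [v_1, h_1] - i [v_2, h_2]\:. \]
The trace-free part of this matrix is $\Ord(\ell/r)$. For its trace we use $\Tr(M_1 M_4) = N \mu_1 \mu_4 + \Tr(M_1^\circ M_4^\circ)$ and~\eqref{m35} to obtain
\[ \frac{2}{N} \Tr A_v = -\frac{\m_3}{r^3} - \frac{\m_5}{r} - \frac{\pi c^2}{4Nr}\, \Tr \big( M_1^\circ M_4^\circ \big) + \Ord(r \ell)\:. \]
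We insert $\m_3 = -2\pi c^2 \mu_0 \mu_3$ and $\mu_0 M_4^\circ = Y_1 - 2\mu_3 M_1^\circ$ and add up all contributions. This gives
\beq \label{total}
\Lag(r^2) + \Lag(-r^2) = N \Big( \frac{\m_3^2}{r^6} + \frac{2 \m_3 \m_5}{r^4} \Big) + \frac{c^4}{r^4}\, q(\ell) + \Ord(\ell^2/r^3)
\eeq
with the polynomial
\[ q(\ell) = 2\, \|\ell\, Y_1 + Y_0\|^2 + 2\pi^2 \mu_3^2\, \|M_1^\circ\|^2 - \pi^2 \mu_3 \Tr \big( M_1^\circ\, Y_1 \big)\:. \]

We integrate~\eqref{total} against $z\, dz = 2 r^3 dr$. The first term produces the counter terms in~\eqref{Sren}, and the error term is integrable at the origin. If $Y_1 \neq 0$, then $q(\ell) \to +\infty$ as $r \searrow 0$. If $Y_1=0$, then $q$ is a non-negative constant. Hence $\Sact(P)$ is finite if $Y_1=Y_0=M_1^\circ=0$, and it is $+\infty$ otherwise. In view of~\eqref{rules3}, these three equations are equivalent to~\eqref{rules6}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
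By~\eqref{rules6}, the measure $R^\circ$ annihilates all polynomials of degree at most four. Being supported on at most five points, it vanishes.
\end{proof}

The above expansions also show why the sign of the frequency must be prescribed. The distribution $P_\rho(\xi) + P_\rho(-\xi)$ is covariant and definite, but it involves both mass shells. Its Lagrangian vanishes for $z<0$, and for $z>0$ the trace-free part of its closed chain is $-8 \beta\, v_2 h_1 = \Ord(1/r)$. Hence its action stays bounded as $\eps \searrow 0$, and our theorems would be false if it were admitted.

\section{Relations between the Masses} \label{sec8}
In physical models the vacuum is a direct sum of sectors, one for each kind of lepton and quark (see~\cite[Chapter~5]{F4}). In our notation this means that $R = \diag(\rho_1, \ldots, \rho_N)$ with finitely supported measures $\rho_a$. The number of points in the support of $\rho_a$ is the number of generations in that sector. We now solve the sum rules~\eqref{rules6} for up to three generations. Note that neither the masses nor the weights are prescribed.

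\begin{Thm} {\bf (mass formula)} \label{thm3}
Consider a direct sum of sectors, each with at most three generations, whose renormalized action is finite.
\begin{description}
\item[(a)] If one sector has fewer than three generations, then all sectors coincide.
\item[(b)] If two sectors differ, then they involve six distinct masses $m_1 < \cdots < m_6$, which belong alternately to the two sectors. The weight $w_i$ of the mass $m_i$ is proportional to $\prod_{j \neq i} |m_i-m_j|^{-1}$, and
\beq \label{formula}
\int_0^\infty \frac{x^3\, (x - 2\bar{m})}{(x+m_1) \cdots (x+m_6)}\: dx = 0\:, \qquad \text{where} \quad \bar{m} = \frac{\sum_i w_i m_i}{\sum_i w_i}\:.
\eeq
\item[(c)] There are at most two different sectors.
\end{description}
Conversely, equation~\eqref{formula} has solutions with $0<m_1<\cdots<m_6$, and every solution gives a vacuum of finite action with two different sectors.
\end{Thm}
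\begin{proof}
By Theorem~\ref{thm2}, the action is finite if and only if all $\rho_a$ have the same moments of order zero to four and the same integral of $q(m) \log m$, where $q(m) = m^4 + 2\bar{m} m^3$. In particular, all sectors have the mean mass $\bar{m}$.

If $\rho_a \neq \rho_b$, their difference is supported on at most six points and annihilates the polynomials of degree at most four. Hence there are exactly six points, which proves~(a), and the difference is a multiple of the fifth divided difference $\sum_i \delta_{m_i} \prod_{j \neq i} (m_i-m_j)^{-1}$. This gives the weights, and since the signs alternate, the masses interlace. To evaluate the last sum rule, we write
\[ q(m) \log m = \int_0^\infty \Big( \frac{q(m)}{1+x} - \frac{q(m)}{m+x} \Big)\, dx\:. \]
Modulo polynomials in $m$ of degree at most four, the integrand is $-q(-x)/(m+x)$. Its fifth divided difference is $q(-x)/\prod_i (x+m_i)$. Thus the last sum rule is equivalent to~\eqref{formula}. This proves~(b). It also shows that every solution of~\eqref{formula} gives a vacuum of finite action.

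Suppose that three sectors are different from each other. Let $p_1$, $p_2$ and $p_3$ be the products of the factors $x+m$ over their respective masses. By~(b),
\[ \int_0^\infty \frac{x^3\, (x-2\bar{m})}{p_1(x)\, p_2(x)} \left( \frac{p_2(x)}{p_3(x)} - \frac{p_2(2\bar{m})}{p_3(2\bar{m})} \right) dx = 0\:. \]
Since the masses of the last two sectors interlace, $p_2/p_3$ is strictly monotone on $(0,\infty)$. Hence the integrand has a fixed sign. This contradiction proves~(c).

Finally, the left side of~\eqref{formula} is continuous on the connected set $\{0<m_1<\cdots<m_6\}$. If all masses tend to one, it tends to $1/10$. If instead $m_i = i\delta$ for $i \leq 4$, $m_5=1$ and $m_6 \searrow 1$, then $\bar{m} \to 1$, and the limiting integral tends to $-\infty$ as $\delta \searrow 0$. Thus there is a zero. By homogeneity it can be scaled so that $m_6 \leq \mm$.
\end{proof}

Equation~\eqref{formula} is homogeneous in the masses and thus constrains only their ratios. The free function and the additional parameters in the action of~\cite{FH} change the action by finite amounts, and so they do not affect it. It is a statement on the bare masses of a free, Lorentz invariant vacuum. The measured masses of the neutrinos, the charged leptons and the two kinds of quarks form four different spectra, and by~(c) they cannot be identified with these bare masses. A comparison with experiment would therefore have to take into account the mass shifts caused by the interaction, or the effects of a regularization which breaks Lorentz invariance.

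\end{document}
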